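\documentclass[oneside,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\ho}{\mathrm{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Li}{\overline{\mathcal{L}}}
\newcommand{\li}{\mathcal{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Large residual characteristic in the arithmetic Bertini theorem]
{Singular points of large residual characteristic in the arithmetic Bertini theorem}
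\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the small sections of $\Li^{\otimes d}$, where $\Li$ is an ample Hermitian line bundle on a regular projective arithmetic variety $\X$ of dimension $n\geq2$. X.~Wang showed that those whose divisor is regular above all primes $p\leq e^{\varepsilon d}$ have density $\zeta_\X(n+1)^{-1}$. We extend this unconditionally to $p\leq\exp(cd^n)$, for every $c<\Li^n/(2^nn!)$. Up to the value of $c$, this is the whole range in which a typical divisor can be singular, and at most $2^{n-1}n!$ singular points escape it. On arithmetic surfaces every $c<\Li^2/4$ is allowed, and at most one point escapes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to prove Theorem \ref{main} and its refinement for surfaces, Theorem \ref{surf}.

Over an infinite field, Bertini's theorem provides smooth hyperplane sections of a smooth projective variety. Over a finite field, Poonen \cite{Po04} recovered it by using hypersurfaces of growing degree $d$: the smooth sections then have a density, given by a zeta value. Over $\Z$ one asks for regularity, and Poonen's theorem in that setting assumes the \emph{abc} conjecture. As for squarefree values of polynomials, the difficulty lies at the large primes. Working in Arakelov geometry, Wang \cite{Wa22} treated the primes up to $e^{\varepsilon d}$ with no hypothesis. In dimension $n$, however, the primes to be examined go up to $\exp(O(d^n))$. We reach that order of magnitude.

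\subsection{Main theorems}

Throughout, $\X$ is a regular integral scheme of dimension $n\geq2$, flat and projective over $\Z$, and $\Li$ is an ample Hermitian line bundle on $\X$, with arithmetic self-intersection $\Li^n>0$. A \emph{singular point} is a closed point that is not regular. Put
\[
\ho^0_{\mathrm{Ar}}(\X,\Li^{\otimes d})=\{\sigma\in\ho^0(\X,\li^{\otimes d})\ ;\ \lVert\sigma\rVert_\infty<1\},
\qquad
\zeta_\X(s)=\prod_{x\in|\X|}(1-\#\kappa(x)^{-s})^{-1}.
\]
The \emph{Arakelov density} of a set of sections is the limit, as $d\to\infty$, of its proportion in $\ho^0_{\mathrm{Ar}}(\X,\Li^{\otimes d})$.

\begin{thm}\label{main}
Let $0<c<\Li^n/(2^nn!)$. The sections $\sigma$ of $\Li^{\otimes d}$ such that $\dv\sigma$ has no singular point of residual characteristic at most $\exp(cd^n)$ have Arakelov density $\zeta_\X(n+1)^{-1}$.
\end{thm}

The next result describes what can happen at the remaining primes.

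\begin{thm}\label{all}
Let $\varepsilon,\eta>0$. The sections $\sigma$ with the following properties have Arakelov density $1$.
\begin{enumerate}
\item $\dv\sigma$ has at most $2^{n-1}n!$ singular points of residual characteristic greater than $e^{\varepsilon d}$.
\item Each of them is rational over its prime field, is a nondegenerate double point of its fiber, and is the only singular point of that fiber.
\item The product of their residual characteristics is at most $\exp\big((\frac12\Li^n+\eta)d^n\big)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{surf}
Suppose that $n=2$, and let $0<c<\Li^2/4$. The sections $\sigma$ such that $\dv\sigma$ has no singular point of residual characteristic at most $\exp(cd^2)$ have Arakelov density $\zeta_\X(3)^{-1}$. The density is unchanged if we also require that $\dv\sigma$ have at most one singular point in all.
\end{thm}

The constant $\Li^2/4$ is a natural threshold: beyond it, there are more points to test than there are sections.

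One expects the sections with regular divisor to have density $\zeta_\X(n+1)^{-1}$. \emph{We do not prove this.} By Theorem \ref{all}, it is equivalent to the conclusion of Theorem \ref{main} for a single constant $c>\Li^n/2$.

\subsection{Comparison with earlier results}

The closest result is the following one, from which we take the main term.

\begin{thm}[{Wang \cite[Theorem 1.1]{Wa22}}]\label{wang}
For every small enough $\varepsilon>0$, the sections whose divisor has no singular point of residual characteristic at most $e^{\varepsilon d}$ have Arakelov density $\zeta_\X(n+1)^{-1}$.
\end{thm}

The same range is obtained for the $\theta$-density in \cite{Wa21}, and we know of no larger range in the literature. These proofs compare small sections with random sections modulo $p^2$. Such a comparison is possible only for $\log p=O(d)$.

Charles \cite{Ch21} proved that irreducibility of $\dv\sigma$, and smoothness of its generic fiber, have Arakelov density $1$. For $\pr^1_\Z$, Bhargava, Shankar and Wang \cite{BSW1,BSW2} treat all primes, but with the degree fixed and the height tending to infinity. Our results do not contain theirs.

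\subsection{Method of proof}

Let $x$ be a closed point above $p$. The divisor of $\sigma$ is singular at $x$ when $\sigma\in\m_x^2$, and fails to be smooth over $\Z$ at $x$ when $\sigma\in\m_x^2+(p)$. By the arithmetic B\'ezout theorem, a section has only $d^{O(1)}$ isolated points of the second kind. Singular sections are therefore rare if each can be moved in exponentially many ways that keep the second condition and lose the first. Such moves exist when the small sections of degree slightly below $d/2$ take every value at $x$.

If they do not, we pass a hypersurface $\dv g$ of minimal degree through $x$ and move $\sigma$ by multiples of $g$. A sum-product estimate shows that there are more moves than choices of $g$. After a move, $x$ is still a point of tangency with $\dv g$, and it remains to deal with tangencies that are not isolated. Tangency along a vertical curve is impossible for a typical $\sigma$. Tangency along a horizontal curve is shown to be very rare by reducing modulo many auxiliary primes in turn. For surfaces we also compare the singular sections in two nearby degrees.

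Several ingredients adapt known ideas. Proposition \ref{tame} is a uniform version of the sieve of Ekedahl \cite{Ek91}, as used in \cite{Po04,Bh14}. The alternative between residues that are well distributed and roots of small polynomials appears in one variable in the work of Breuillard and Varj\'u \cite{BV19}, following Konyagin. Lemma \ref{vertical} is the usual argument for the finiteness of the Gauss map, and Proposition \ref{horizontal} is a counting substitute for Terracini's lemma (see \cite{Za93} for both). Lemma \ref{mult} follows the proof of Faltings' product theorem \cite{Fa91}.

\subsection{Organization of the paper}

Section \ref{ample} collects the tools. Section \ref{fibers} describes the fibers of a typical divisor and introduces the moving argument. Section \ref{tangency} studies tangencies. Theorems \ref{main} and \ref{all} are proved in Section \ref{final}, and Theorem \ref{surf} in Section \ref{surfaces}.

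\subsection{Notation}

\begin{enumerate}
\item We write $\Gamma_k=\ho^0(\X,\li^{\otimes k})$ and call $k$ the degree of its elements. We put $B_k(R)=\{f\in\Gamma_k\ ;\ \lVert f\rVert_\infty<R\}$ and $B_k=B_k(1)$. Proportions are taken in $B_d$, and $d$ is always sufficiently large.
\item We fix $\varepsilon>0$. A prime is \emph{large} if it exceeds $e^{\varepsilon d}$, and a closed point is large if its residual characteristic is.
\item Implied constants depend only on $\X$, $\Li$ and fixed parameters such as $\varepsilon$ and $\delta$. A quantity is \emph{exponentially small} if it is at most $e^{-\eta d}$ for such a constant $\eta>0$.
\item Values of sections at a point are taken in a local trivialization of $\li$.
\end{enumerate}

\section{Arithmetic ampleness}\label{ample}

\subsection{Small sections}

Ampleness is meant as in \cite{Zh95,Wa22}: $\li$ is ample, the metric is smooth and semipositive, and $B_k$ generates $\Gamma_k$ for large $k$. We use two standard consequences \cite[Proposition 2.1 and Theorem 2.2]{Wa22}. First, there are $\varepsilon_0>0$ and $k_0$ such that for $k\geq k_0$ the bundle $\li^{\otimes k}$ is very ample and $\Gamma_k$ has a basis of sections of norm at most $e^{-\varepsilon_0k}$. We fix such bases. Second,
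\begin{equation}\label{HS}
\log\#B_k=\big(\Li^n/n!+o(1)\big)k^n.
\end{equation}

Given a point $x$ and $j\geq k_0$, some basis element of $\Gamma_j$ does not vanish at $x$. Multiplication by it is an isomorphism on stalks at $x$, and multiplies norms by at most $e^{-\varepsilon_0j}$. We call this \emph{raising the degree} at $x$.

Let $r=O(k^{n-1})$ be the rank of $\Gamma_k$ and put $\rho_0=re^{-\varepsilon_0k}$. Tiling by fundamental parallelepipeds shows that, for $R>\rho_0$, the number $\#B_k(R)$ lies between $(R-\rho_0)^r$ and $(R+\rho_0)^r$ times the volume of the unit ball. Hence \eqref{HS} also holds for $B_k(1/2)$. Moreover, if $\rho$ is exponentially small, then
\begin{equation}\label{ball}
\big|\#B_d(1\pm\rho)/\#B_d-1\big|\quad\text{is exponentially small.}
\end{equation}

\begin{lem}\label{equi}
Let $G$ be a quotient of $\Gamma_d$ and let $\rho$ be exponentially small. If $B_d(\rho)$ takes at least $M$ values in $G$, the proportion of sections with image $0$ is at most $2/M$. If $B_d(\rho)$ maps onto $G$, this proportion is $(1+o(1))/\#G$, uniformly in $G$.
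\end{lem}

\begin{proof}
Translate the sections of $B_d$ with image $0$ by one representative in $B_d(\rho)$ of each value. The translates are disjoint and lie in $B_d(1+\rho)$. In the second case they cover $B_d(1-\rho)$. Now apply \eqref{ball}.
\end{proof}

\subsection{Heights}

Let $h(Z)$ denote the height of a cycle $Z$ with respect to $\Li$, so that $h(\X)=\Li^n$. If $Z$ is integral and $f\in\Gamma_k$ is nonzero on $Z$, then \cite[\S3.2]{BGS94}
\begin{equation}\label{height}
h(\dv f|_Z)=k\,h(Z)+\int_{Z(\bbC)}\log\lVert f\rVert\;c_1(\Li)^{\dim Z-1}.
\end{equation}
For $Z\subset\X_p$ we have $h(Z)=\deg Z\cdot\log p\geq\log p$. Applying \eqref{height} to basis elements gives, by induction on the dimension, $h(Z)\geq\varepsilon_0\deg Z_\Q$ for horizontal $Z$. Thus the degree and the number of components of an effective cycle $Z$ are $O(h(Z))$.

Call an integral subscheme \emph{relevant} if it is horizontal or lies above a large prime.

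\begin{lem}\label{bezout}
Let $k=O(d)$, and let $\I$ be the ideal sheaf generated by a subset of $B_k$. For $1\leq q\leq n$,
\[
\sum_Z\operatorname{length}(\Oc_{\X,Z}/\I)\,h(Z)\leq\big(k+O(\log2k)\big)^q\,\Li^n,
\]
where $Z$ runs over the relevant irreducible components of $V(\I)$ of codimension $q$.
\end{lem}

\begin{proof}
Put $Y_0=\X$. Given an effective cycle $Y_j$ of codimension $j$ and height $(2k)^{O(1)}$, let $Y_j'$ be the part made of its relevant components not contained in $V(\I)$. For each of these choose a generator of $\I$ that is nonzero on it. The characteristics involved are zero or large, so some combination $f_{j+1}$ of the chosen sections, with integer coefficients of size $(2k)^{O(1)}$, is nonzero on all of them. Put $Y_{j+1}=\dv f_{j+1}|_{Y'_j}$. By \eqref{height}, $h(Y_{j+1})\leq(k+O(\log2k))h(Y_j)$.

Let $Z$ be as in the statement. For $j<q$, no component of $Y_j$ containing $Z$ is discarded. Hence $f_1,\dots,f_q$ is a system of parameters of the regular ring $\Oc_{\X,Z}$. The coefficient of $Z$ in $Y_q$ is the colength of $(f_1,\dots,f_q)$, which is at least the colength of $\I$.
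\end{proof}

Multiplying by basis elements, we can apply the lemma to generators of any degrees $O(k)$ and norms $e^{O(k)}$; the bound is then $O(k^q)$. In particular:
\begin{equation}\label{few}
\begin{gathered}
\text{a closed set defined by sections of degree $O(d)$ and norm $e^{O(d)}$}\\
\text{has $d^{O(1)}$ relevant components, each of height $d^{O(1)}$.}
\end{gathered}
\end{equation}
Regularity was used only for the lengths. So \eqref{few} also holds on a fixed product of copies of $\X$ and $\pr^1_\Z$.

\subsection{Derivatives}

Fix $a\geq k_0$. Choose $b$ and finitely many derivations $\theta\colon\Oc_\X\to\li^{\otimes b}$ generating the sheaf of all such derivations. For one of these $\theta$, a basis element $s$ of $\Gamma_a$ and $f\in\Gamma_k$, the local expression
\[
Df=a\,s\,\theta(f)-k\,f\,\theta(s)
\]
is compatible with changes of trivialization and defines an element of $\Gamma_{k+a+b}$. We obtain finitely many operators $D$. Cauchy's estimate on polydiscs of radius comparable to $1/k$ gives $\lVert Df\rVert_\infty=O(k)\lVert f\rVert_\infty$.

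From now on, all fibers are taken above a fixed dense open subset of $\Spec\Z[1/2a]$ over which $\X$ is smooth. For a closed point $z$ of a fiber, $\ord_zf$ denotes the order at $z$ of the restriction of $f$ to that fiber. Then
\begin{equation}\label{order}
\ord_zDf\geq\ord_zf-1 .
\end{equation}
Equality holds for some $D$ if $\ord_zf$ is finite and nonzero in $\kappa(z)$.

Let $\Sigma(f)$ be the subscheme defined by $f$ and all the $Df$. Locally it is defined by $f$ and its $n-1$ partial derivatives, so it is the locus where $\dv f$ is not smooth. For $x\in\X(\F_p)$ put $J_x=\m_x^2+(p)$. Then $J_x/\m_x^2\simeq\F_p$, and $x\in\Sigma(f)$ if and only if $f\in J_x$.

\subsection{Sums and products}

We write $NE$ for the $N$-fold sumset of $E$.

\begin{lem}\label{sum}
Let $E=-E$ be a finite subset of an abelian group, with $0\in E$. Either $NE$ is the subgroup generated by $E$, or $\#NE\geq N\#E/3$.
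\end{lem}

\begin{proof}
Suppose that the first alternative fails. Then for each $j\leq N$ there is an element $e_j$ of word length $j$ with respect to $E$. The sets $e_j+E$, for $0\leq j<N$ divisible by $3$, are disjoint subsets of $NE$.
\end{proof}

Roche-Newton, Rudnev and Shkredov \cite{RRS16} proved that for nonempty $A_1,A_2,A_3\subset\F_p$, with $\Pi=\#A_1\#A_2\#A_3$,
\[
\#(A_1+A_2A_3)\gg\min\big(\Pi^{1/2},\ \Pi/\max_i\#A_i,\ p\big).
\]
It follows that if $A$ contains a nonzero element and $w\neq0$, then
\begin{equation}\label{sumprod}
\#(wA+A'A)\gg\min\big(\#A\,(\#A')^{1/2},\ p\big).
\end{equation}
Indeed, their estimate gives this when $(\#A)^2\geq\#A'$, and otherwise the trivial lower bound $\#A'$ suffices.

\section{Singular points of the fibers}\label{fibers}

\subsection{Tame sections}

\begin{defi}
A section $\sigma\in\Gamma_d$ is \emph{tame} if $\Sigma(\sigma)_\Q=\emptyset$ and if, for every large $p$, the set $\Sigma(\sigma)(\overline\F_p)$ is empty or consists of one point, at which the Hessian of $\sigma|_{\X_p}$ is nondegenerate.
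\end{defi}

Such a point is $\F_p$-rational, since it is unique.

\begin{prop}\label{tame}
The proportion of sections that are not tame is exponentially small.
\end{prop}

\begin{proof}
Write $d=aq+r$, with $r$ bounded but so large that on every geometric fiber $\Gamma_r$ generates the $2$-jets at any point and the $1$-jets at any two points. Let $\tau_1,\dots,\tau_m$ be the products $s^qu$, where $s$ and $u$ are basis elements of $\Gamma_a$ and $\Gamma_r$. They generate the same jets, their norms are exponentially small, and $m=O(1)$. Put $N=\lfloor e^{\eta d}\rfloor$, with $0<\eta<\varepsilon$ so small that the $N\tau_i$ still have exponentially small norm. By \eqref{ball} it suffices to prove, for each fixed $\sigma\in B_d$, that $\sigma_t=\sigma+\sum t_i\tau_i$ is tame for all but a proportion $d^{O(1)}/N$ of the $t\in\{1,\dots,N\}^m$.

Let $t$ vary in $\mathbb A^m$, and consider the three sets
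\begin{align*}
I_1&=\{(x,t)\ ;\ x\in\Sigma(\sigma_t)\},\\
I_2&=\{(x,t)\in I_1\ ;\ \text{the Hessian of $\sigma_t$ at $x$ is degenerate}\},\\
I_3&=\{(x,y,t)\ ;\ x\neq y,\ \ x,y\in\Sigma(\sigma_t)\}.
\end{align*}
The set $I_2$ is cut out in $I_1$ by the minors of order $n-1$ of $(DD'\sigma_t)_{D,D'}$. So \eqref{few} applies to all three sets, and to their sections by hyperplanes $t_i=c_i$ with $1\leq c_i\leq N$. For fixed $x$, or fixed $(x,y)$, they impose conditions on $t$ of codimension $n$, $n+1$ and $2n$. Hence their relevant components have dimension at most $m$, $m-1$ and $m-1$.

Choose $c_1,\dots,c_m$ in turn. A relevant component lies in $\{t_i=c_i\}$ for at most one $c_i\in\{1,\dots,N\}$. Thus at each step all but $d^{O(1)}$ choices lower the dimension of every relevant component. After $m$ steps, $I_1$ has no horizontal component left, and $I_2$ and $I_3$ have no relevant component left. This is tameness.
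\end{proof}

\subsection{Moving a singular section}

\begin{lem}\label{move}
Suppose that to each $\sigma'\in B_d(2)$ is attached a set $Y(\sigma')$ of $d^{O(1)}$ points, and to each point $x$ a set $\Theta_x\subset\Gamma_d$ of sections of exponentially small norm, distinct modulo $\m_x^2$. Consider the $\sigma\in B_d$ having a singular point $x$ such that $x\in Y(\sigma+\tau)$ for at least $M$ elements $\tau\in\Theta_x$. Their proportion is at most $d^{O(1)}/M$.
\end{lem}

\begin{proof}
The map $(\sigma,x,\tau)\mapsto(\sigma+\tau,x)$ is injective, because $\sigma+\tau\equiv\tau$ modulo $\m_x^2$. By \eqref{ball}, it takes at most $d^{O(1)}\#B_d$ values on the triples in question.
\end{proof}

\begin{defi}
A point $x\in\X(\F_p)$ is \emph{$\eta$-flexible} if some $\tau\in\Gamma_d$ of norm at most $e^{-\eta d}$ lies in $J_x$ but not in $\m_x^2$.
\end{defi}

\begin{prop}\label{flex}
For $\eta>0$, the tame sections with a large $\eta$-flexible singular point have exponentially small proportion.
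\end{prop}

\begin{proof}
Put $N=\lfloor e^{\min(\eta/2,\varepsilon)d}\rfloor$ and $\Theta_x=\{t\tau\ ;\ 1\leq t\leq N\}$, with $\tau$ as in the definition. Let $\sigma$ be tame and singular at $x$. The Hessian determinant of $\sigma+t\tau$ at $x$ is a polynomial in $t$ of degree less than $n$, and is nonzero at $t=0$. Where it is nonzero, the partial derivatives of $\sigma+t\tau$ form a basis of $\m_x/J_x$, while $\sigma+t\tau$ generates $J_x/\m_x^2$. So $x$ is an isolated point of $\Sigma(\sigma+t\tau)$ for at least $N-n$ values of $t$. Apply Lemma \ref{move} and \eqref{few}, with $Y(\sigma')$ the set of large isolated points of $\Sigma(\sigma')$.
\end{proof}

\begin{lem}\label{sat}
Let $x\in\X(\F_p)$ and $k\geq k_0$, and suppose that $B_k$ takes every value at $x$. Then the group $\Lambda\subset\Gamma_k$ of sections vanishing at $x$ is generated by elements of norm less than $3$, and $B_{2k}(3n+1)$ takes every value modulo $\m_x^2$. In particular, if $k\leq(\frac12-\delta)d$, then $x$ is $\varepsilon_0\delta$-flexible.
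\end{lem}

\begin{proof}
Write $f\in\Lambda$ as a sum of basis elements and their opposites, with partial sums $0=v_0,\dots,v_l=f$. Choose $b_i\in B_k$ with $b_i(x)=v_i(x)$ and $b_0=b_l=0$. Then $f$ is the sum of the sections $(v_i-v_{i-1})-b_i+b_{i-1}$, which lie in $\Lambda\cap B_k(3)$.

By very ampleness, $\Lambda$ maps onto $\m_x/\m_x^2$. So there are $g_1,\dots,g_n\in\Lambda\cap B_k(3)$ giving a basis of this space. Choose also $g_0\in B_k$ with $g_0(x)\neq0$. The sums $\sum_{i=0}^na_ig_i$ with $a_i\in B_k$ take every value modulo $\m_x^2$. The last assertion follows by raising the degree to $d$.
\end{proof}

\section{Tangency to a fixed hypersurface}\label{tangency}

In this section $g$ is a section of degree $k\leq d/2$ and norm at most $e^d$. Let $T(\sigma,g)$ be the closed set defined by $\sigma$, $g$ and all the $D\sigma\,D'g-D'\sigma\,Dg$. On each fiber it is given by
\[
\sigma=g=0,\qquad \mathrm d\sigma\wedge\mathrm dg=0 .
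\]
It is unchanged when a multiple of $g$ is added to $\sigma$.

\subsection{Vertical curves}

\begin{lem}\label{vertical}
Let $x$ be a large singular point of the divisor of a tame section $\sigma$, and suppose that $\ord_xg=1$. Every irreducible component of $T(\sigma,g)$ through $x$ is either $\{x\}$ or a horizontal curve.
\end{lem}

\begin{proof}
Otherwise $T(\sigma,g)$ contains a projective integral curve $C\subset\X_{\overline\F_p}$ through $x$. On the normalization of $C$, the differentials $\mathrm d\sigma$ and $\mathrm dg$ are nonzero sections of the pullbacks of $\Omega^1_{\X_p}\otimes\li^{\otimes d}$ and $\Omega^1_{\X_p}\otimes\li^{\otimes k}$. They determine the same line subbundle $M$ of the pullback of $\Omega^1_{\X_p}$. The existence of $\mathrm dg$ gives $\deg M+k\deg C\geq0$.

By tameness, $\mathrm d\sigma$ vanishes only above $x$, where its coordinates generate the pullback of the maximal ideal. Hence $\deg M+d\deg C=\operatorname{mult}_xC$. This is at most $a\deg C$, since $\li^{\otimes a}$ is very ample. We get $d-k\leq a$, a contradiction.
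\end{proof}

\subsection{Horizontal curves}

\begin{prop}\label{horizontal}
Fix $\delta,\eta\in(0,\frac12)$ and put $d'=\lfloor(\frac12-\delta)d\rfloor$. Let $H>1$. Consider the $\sigma\in B_d$ such that $T(\sigma,g)$ has an irreducible component $Z\not\subset\Sigma(g)$ which is a horizontal curve, and on which $B_{d'}$ has at least $H$ distinct restrictions. Their proportion is at most $2H^{-1+\eta}$, uniformly in $g$ and $H$.
\end{prop}

We first count over one finite field. Let $\ell$ be a prime and $U\subset\Gamma_{d'}/\ell$ a subspace. Let $V\subset\Gamma_d/\ell$ be spanned by the products $uu'w$ with $u,u'\in U$ and $w\in\Gamma_{d-2d'}$.

\begin{lem}\label{count}
Fix $f\in\Gamma_d$ and $R\geq1$. Consider the pairs $(\tau,U')$, with $\tau\in V$ and $U'\subset U$ of codimension $R$, such that $U'\otimes\overline\F_\ell$ is the space of elements of $U\otimes\overline\F_\ell$ vanishing at some $\overline\F_\ell$-points $z_1,\dots,z_R$ of $T(f-\tau,g)\setminus\Sigma(g)$. There are at most $d^{O(R)}\ell^{-R}\#V$ such pairs.
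\end{lem}

\begin{proof}
We may assume that $R\leq\dim U=d^{O(1)}$. Use a fixed finite cover by affine charts on which sections of degree $O(d)$ are polynomials of degree $O(d)$. At the cost of a factor $d^{O(R)}$, fix the chart of each $z_i$, and fix $R$ elements $u_j$ of a basis of $U$ with $\det(u_j(z_i))\neq0$. The tuples $z$ of smooth points of $\dv g|_{\X_\ell}$ satisfying this condition form a variety of dimension $(n-2)R$ and degree $d^{O(R)}$. By Cramer's rule, the subspace $U'(z)$ vanishing at $z$ is described by coordinates that are rational functions of $z$ of degree $O(Rd)$.

We only need the $z$ at which all these coordinates lie in $\F_\ell$. Whenever a coordinate is not constant on an irreducible component, replace that component by its intersections with the $\ell$ corresponding level sets. This lowers the dimension by one, and by B\'ezout's inequality it multiplies the degree by $O(\ell Rd)$. We end with irreducible varieties $Y$ on which $U'(z)$ is constant. Those of dimension $j$ have total degree at most $d^{O(R)}\ell^{(n-2)R-j}$.

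For each $z$ there are $e_i\in U\otimes\overline\F_\ell$ vanishing at all the points except $z_i$. The products $e_i^2w$ show that $V\otimes\overline\F_\ell$ generates the $1$-jets at the $R$ points simultaneously. So tangency at these points imposes $(n-1)R$ independent affine conditions on $\tau$. If $\dim Y=j$, the admissible pairs $(z,\tau)$ with $z\in Y$ therefore form a variety of dimension $j+\dim V-(n-1)R$ and degree at most $d^{O(R)}\deg Y$. Its projection to $V$ contains at most
\[
d^{O(R)}\deg Y\cdot\ell^{\,j+\dim V-(n-1)R}
\]
rational points. Summing over $Y$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{horizontal}]
We may assume that $H\leq\#B_{d'}$. Let $\mathcal P$ consist of the first $d^A$ primes greater than $e^{\sqrt d}$, where $A$ is a large fixed integer. They are all less than $2e^{\sqrt d}$.

For each $\sigma$ under consideration, choose $Z$ and run the following procedure, starting from $K_1=B_{d'}(2)$. Suppose that some $u\in K_i$ is nonzero on $Z$. As $h(Z)=d^{O(1)}$, formula \eqref{height} shows that $Z$ meets $\dv u\cup\Sigma(g)$ above only $d^{O(1)}$ primes. Choose $\ell_i\in\mathcal P$ different from these. Let $K_{i+1}$ be the set of elements of $K_i$ vanishing on $Z(\overline\F_{\ell_i})$. Let $U_i$ be the span of $K_i$ modulo $\ell_i$, let $U_i'\subset U_i$ be the subspace vanishing on $Z(\overline\F_{\ell_i})$, and let $R_i\geq1$ be its codimension. Stop at the first index $m$ with
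\begin{equation}\label{stop}
\prod_{i\leq m}\ell_i^{R_i}\geq H .
\end{equation}

This index is reached. Indeed, a subset of $B_{d'}$ whose differences lie in $K_i$ splits into at most $\ell_i^{R_i}$ subsets whose differences lie in $K_{i+1}$. So if $K_{j+1}$ vanishes on $Z$, then $B_{d'}$ has at most $\prod_{i\leq j}\ell_i^{R_i}$ restrictions to $Z$. Note that $m=O(d^n)$.

Let $V_i$ be attached to $U_i$ as above. Choose a basis of $V_i$ among the products $uu'w$, with $u,u'\in K_i$ and $w$ a basis element of $\Gamma_{d-2d'}$, in a way that depends only on $(K_i,\ell_i)$. Let $P_i\subset\Gamma_d$ be the set of combinations of these products with coefficients in $\{0,\dots,\ell_i-1\}$. For $(\tau_i)\in\prod P_i$ put
\[
\sigma'=\sigma+\tau_1+\dots+\tau_m .
\]
Then $\sigma'\in B_d(1+e^{-\varepsilon_0\delta d})$. Give the tuple $(\sigma,\tau_1,\dots,\tau_m)$ the weight $\prod(\#P_i)^{-1}$. The total weight is the number of sections $\sigma$ to be bounded. By \eqref{ball}, it suffices to show that the tuples with a given $\sigma'$ have total weight at most $H^{-1+\eta}$.

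Fix $\sigma'$, $m$ and the sequence $(\ell_i,R_i)$. Suppose that $\tau_1,\dots,\tau_{i-1}$ and $K_i$ are known, and put $f=\sigma'-\sum_{j<i}\tau_j$. Then $f-\tau_i=\sigma+\sum_{j>i}\tau_j$. For $j>i$, the section $\tau_j$ is a combination of products of two elements of $K_{i+1}$, so it has order at least $2$ at every point of $Z(\overline\F_{\ell_i})$. These points therefore lie in $T(f-\tau_i,g)\setminus\Sigma(g)$, and $R_i$ of them cut out $U'_i\otimes\overline\F_{\ell_i}$. Since $U_i'$ determines $K_{i+1}$, Lemma \ref{count} leaves at most $d^{CR_i}\ell_i^{-R_i}\#P_i$ possibilities for $(\tau_i,K_{i+1})$, with $C$ a constant.

The weight for this sequence is thus at most $\prod d^{CR_i}\ell_i^{-R_i}$. Using \eqref{stop} and summing over all sequences, we get at most
\[
H^{-1+\eta}\sum_{m\geq1}\Big(\sum_{\ell\in\mathcal P}\sum_{R\geq1}d^{CR}\ell^{-\eta R}\Big)^m\leq H^{-1+\eta}.\qedhere
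\]
\end{proof}

\section{Final step}\label{final}

For a large point $x\in\X(\F_p)$, let $k(x)$ be the least $k\geq1$ such that a nonzero element of $B_k$ vanishes at $x$. By definition,
\begin{equation}\label{inj}
B_j(1/2)\ \text{injects into $\kappa(x)$ for}\ 1\leq j<k(x).
\end{equation}
Theorems \ref{main} and \ref{all} will follow from the next statement, in which there is no upper bound on $p$.

\begin{prop}\label{key}
Let $0<\delta<1/6$. The tame sections having a large singular point $x$ with $k(x)\leq(\frac12-3\delta)d$ have exponentially small proportion.
\end{prop}

\subsection{A hypersurface through the point}

\begin{lem}\label{mult}
Suppose that $k=k(x)\leq d$, and let $g_0\in B_k$ be nonzero and vanish at $x$. Then $\ord_xg_0=O(k^{1-1/(2n)})$.
\end{lem}

\begin{proof}
For bounded $k$ there are finitely many $g_0$. None of them vanishes on a component of a fiber above a large prime, so their orders are bounded.

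Now let $k$ exceed a suitable constant, put $K=\lfloor k^{1-1/(2n)}\rfloor$, and suppose that $\ord_xg_0>nK$. For $0\leq j\leq n$, let $\I_j$ be generated by the sections $D_1\cdots D_ig_0$ with $i\leq jK$. They have degree $O(k)$ and norm $e^{O(k)}$, and they vanish at $x$ by \eqref{order}. The dimensions at $x$ of the $n+1$ nested sets $V(\I_j)$ lie in $\{0,\dots,n-1\}$. So for some $j$, the sets $V(\I_j)$ and $V(\I_{j+1})$ have a common component $Z\ni x$. Let $q\geq1$ be its codimension.

By the case of equality in \eqref{order}, every generator of $\I_j$ has order greater than $K$ along $Z$ in the fiber containing the generic point of $Z$. Hence the length of $\Oc_{\X,Z}/\I_j$ is $\gg K^q$ if $Z$ is horizontal, and $\gg K^{q-1}$ if $Z$ is vertical.

If $Z$ is vertical, Lemma \ref{bezout} gives $\log p\leq h(Z)=O(k^{3/2})$. But \eqref{inj} and \eqref{HS} give $\log p\gg k^n$, a contradiction.

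If $Z$ is horizontal, Lemma \ref{bezout} gives $h(Z)=O(k^{1/2})$. In the embedding defined by $\li^{\otimes a}$, the Chow form of $Z_\Q$ then has degree and logarithmic height $O(k^{1/2})$ \cite[\S4.3]{BGS94}. It yields integral forms, with the same bounds, that define $Z_\Q$ as a set. One of them is nonzero on $\X$. Multiplying it by a power of a basis element of $\Gamma_a$, we get a nonzero section of norm less than $1$ and degree $O(k^{1/2})$ that vanishes on $Z$. This contradicts the minimality of $k$.
\end{proof}

\begin{lem}\label{grow}
Let $0<\delta<1/6$ and $d'=\lfloor(\frac12-\delta)d\rfloor$. There is $\eta\in(0,\frac12)$ with the following property. If $k=k(x)\leq(\frac12-3\delta)d$, then at the point $x$ the set $B_{d'}$ takes either every value or at least
\[
H_k=(\#B_k)^{1+\eta}e^{\eta d}
\]
values.
\end{lem}

\begin{proof}
Take $\eta=\min(\delta^n,\varepsilon_0\delta)/4$. Let $E$ be the set of values at $x$ of $B_{\lfloor(1/2-2\delta)d\rfloor}$. We claim that $\#E\gg\min((\#B_k)^{1+\eta},p)$. This is trivial for bounded $k$. Otherwise let $A$ and $A'$ be the sets of values of $B_{k-1}(1/2)$ and $B_{\lfloor\delta k\rfloor}(1/2)$, and let $w\in A'$ be nonzero. Raising the degree shows that $E$ contains a dilate of $wA+A'A$. The claim follows from \eqref{inj}, \eqref{HS} and \eqref{sumprod}.

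Put $N=\lfloor e^{\varepsilon_0\delta d/2}\rfloor$. Raising the degree again shows that the values of $B_{d'}$ contain a dilate of $NE$. If $NE\neq\F_p$, Lemma \ref{sum} gives $p>\#NE\geq N\#E/3$. The minimum above is then not $p$, and $\#NE\geq H_k$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

\begin{proof}
Let $\sigma$ and $x$ be as in the statement, put $k=k(x)$, and keep the notation of Lemma \ref{grow}. If $B_{d'}$ takes every value at $x$, then Lemma \ref{sat} and Proposition \ref{flex} apply. So we may assume that $B_{d'}$ takes at least $H_k$ values at $x$.

By Lemma \ref{mult} and \eqref{order}, there is a section $g=D_1\cdots D_ig_0$, with $g_0\in B_k$ and $i=O(d^{1-1/(2n)})$, such that $\ord_xg=1$. It has degree $k+o(d)$ and norm at most $e^{o(d)}$. For given $k$ there are at most $e^{o(d)}\#B_k$ possibilities for $g$. Fix $k$ and $g$. The point $x$ lies in $T(\sigma,g)$, and Lemma \ref{vertical} leaves two cases.

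Suppose that $x$ is isolated in $T(\sigma,g)$. Choose at least $H_k$ sections $u\in B_{d'}$ with distinct values at $x$, and let $\Theta_x$ consist of the products $ug$, raised to degree $d$. They have exponentially small norm, and they are distinct modulo $\m_x^2$ because $g\in\m_x\setminus\m_x^2$. Adding one of them to $\sigma$ does not change $T(\sigma,g)$. Apply Lemma \ref{move}, with $Y(\sigma')$ the set of large isolated points of $T(\sigma',g)$. The proportion of these $\sigma$ is at most $d^{O(1)}/H_k$.

Suppose that $x$ lies on a component $Z$ of $T(\sigma,g)$ that is a horizontal curve. Then $Z\not\subset\Sigma(g)$, and $B_{d'}$ has at least $H_k$ restrictions to $Z$. By Proposition \ref{horizontal}, the proportion of these $\sigma$ is at most $2H_k^{-1/(1+\eta)}$.

Summing over $g$ and $k$, the total proportion is at most
\[
\sum_{k\leq d}e^{o(d)}\,\#B_k\,H_k^{-1/(1+\eta)}\leq e^{-\eta d/(1+\eta)+o(d)}.\qedhere
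\]
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{all}}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\delta\in(0,1/6)$ with $c<(\frac12-3\delta)^n\Li^n/n!$. By \eqref{inj} and \eqref{HS}, a large point $x\in\X(\F_p)$ with $p\leq\exp(cd^n)$ satisfies $k(x)\leq(\frac12-3\delta)d$. By Propositions \ref{tame} and \ref{key}, the sections having a singular point with $e^{\varepsilon d}<p\leq\exp(cd^n)$ therefore have exponentially small proportion. This holds for every $\varepsilon>0$, and we conclude by Theorem \ref{wang}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Let $\sigma\in B_d$ be tame. Then (2) holds, and the large points of $\Sigma(\sigma)$ are isolated. The ideal of $\Sigma(\sigma)$ is generated by elements of $B_k$ for some $k=d+O(\log d)$. So Lemma \ref{bezout} gives
\begin{equation}\label{total}
\sum_{x\ \mathrm{large}}\operatorname{length}(\Oc_{\Sigma(\sigma),x})\log\#\kappa(x)\leq(\Li^n+o(1))d^n .
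\end{equation}
At a singular point of $\dv\sigma$ the length is at least $2$, since $\sigma\in\m_x^2$ and the $n-1$ partial derivatives cannot span $\m_x/\m_x^2$. This proves (3).

By the preceding proof, outside a set of density zero every large singular point has $\log p>cd^n$. Taking $c$ close enough to $\Li^n/(2^nn!)$, we deduce from \eqref{total} that there are fewer than $2^{n-1}n!+1$ such points. This proves (1).
\end{proof}

\section{Arithmetic surfaces}\label{surfaces}

In this section $n=2$. Let $F$ be the field of constants of $\X_\Q$, so that $\ho^0(\X,\Oc_\X)=\Oc_F$. We fix a Riemannian metric on $\X(\bbC)$.

\subsection{Classes of horizontal curves}

\begin{lem}\label{classes}
The horizontal prime divisors of height at most $d\,\Li^2$ can be divided into $\exp(O(d\log d))$ classes with the following property. If $C$ and $C'$ are in the same class, there is a rational function $\varphi$ such that
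\begin{enumerate}
\item $\dv\varphi=C'-C+V$, with $V$ vertical and effective;
\item $|\varphi|=O(1)$ at distance at least $d^{-2}$ from $C(\bbC)$;
\item $\lVert\varphi^jf\rVert_\infty\leq e^{O(j+1)}\lVert f\rVert_\infty$ for every section $f$ of degree at most $d$ with $\dv f\geq jC$.
\end{enumerate}
\end{lem}

\begin{proof}
These divisors have degree $O(d)$. Partition $\X(\bbC)$ into $d^{O(1)}$ cells of diameter at most $d^{-4}$. Classify $C$ by the following data:
\begin{itemize}
\item its class in $\operatorname{Pic}(\X_\Q)$;
\item its intersection numbers with the components of the singular fibers;
\item the integer $\lfloor h(C)\rfloor$;
\item the number of points of $C(\bbC)$ in each cell.
\end{itemize}
The $O(d)$ geometric points of $C_\Q$ have height $O(d)$, so the class of $C$ has N\'eron--Tate height $d^{O(1)}$. By the Mordell--Weil theorem, the first datum takes $d^{O(1)}$ values. So do the next two, and the last takes $\exp(O(d\log d))$ values.

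If $C$ and $C'$ have the same data, then $\dv\varphi=C'-C+V$ for some $\varphi$, with $V$ vertical and orthogonal to all vertical divisors. By Zariski's lemma, $V=\sum n_{\mathfrak p}\X_{\mathfrak p}$ is a rational combination of fibers over $\Spec\Oc_F$. The coefficients of the smooth fibers are integers. For an embedding $v\colon F\to\bbC$, let $c_v$ be the mean of $\log|\varphi|$ on $\X_v(\bbC)$ with respect to $c_1(\Li)$. Then $\log|\varphi|-c_v$ is a sum of $O(d)$ differences of Green functions whose poles are within $d^{-4}$ of each other. It is therefore bounded at distance at least $d^{-2}$ from $C(\bbC)$.

Since $h(C')-h(C)=O(1)$, formula \eqref{height} gives $\sum n_{\mathfrak p}\log N\mathfrak p-\sum c_v=O(1)$. By Minkowski's theorem we may multiply $\varphi$ by an element of $F^\times$ so that all $n_{\mathfrak p}\geq0$ and all $c_v\leq O(1)$. This gives (1) and (2).

The connected components of the $d^{-2}$-neighborhood of $C(\bbC)$ have diameter $O(1/d)$. On each of them the metric of $\Li^{\otimes k}$, for $k\leq d$, varies by a bounded factor. So (3) follows from (2) and the maximum principle.
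\end{proof}

\subsection{The range of primes}

\begin{prop}\label{range}
For $c<\Li^2/4$, the sections having a large singular point with $p\leq\exp(cd^2)$ have density zero.
\end{prop}

\begin{proof}
Choose $\delta\in(0,1/8)$ with $c<(1-4\delta)^2\Li^2/4$, and put $d_i=\lfloor(1-i\delta)d\rfloor$. Let $x$ be such a singular point of $\dv\sigma$. We may assume that $\sigma$ is tame and, by Charles' theorem \cite{Ch21}, that $\dv\sigma$ is a prime divisor. By Propositions \ref{flex} and \ref{key}, we may assume that $x$ is not $(\varepsilon_0\delta/2)$-flexible and that $k(x)>d/3$. Then $\log p\gg d^2$. By \eqref{height}, the divisor of a nonzero section $f$ of degree $O(d)$ and norm $e^{O(d)}$ has no vertical component through $x$. So if $f\in\m_x^2$, then $x$ is an isolated point of $\Sigma(f)$ unless $\dv f$ has a multiple component through $x$.

\smallskip
\emph{Case 1: no nonzero element of $B_{d_4}$ lies in $\m_x^2$.}
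Then $B_{d_4}(1/2)$ injects into the quotient by $\m_x^2$. Raise the degree to $d$ and apply Lemma \ref{equi}: the proportion of sections singular at $x$ is at most $2/\#B_{d_4}(1/2)$. There are $O(\exp(2cd^2))$ possible points $x$, so the total tends to $0$ by \eqref{HS}.

\smallskip
In the other cases we fix a nonzero $f_0\in B_{d_4}$ lying in $\m_x^2$. Let $S_x$ be the set of elements of $B_{d_2}$ lying in $\m_x^2$. It contains $f_0$ raised to degree $d_2$.

\smallskip
\emph{Case 2: the divisors of the elements of $S_x$ have no common multiple component through $x$.}
We use the following remark. If two sections $f,f'$ of the same degree $O(d)$ have no common multiple horizontal component through $x$, then $f+tf'$ has no multiple horizontal component through $x$, except for $O(d)$ integers $t$. Indeed, away from the common zeros this follows from the Riemann--Hurwitz formula for $f/f'$, and a common zero that is simple for $f$ or $f'$ excludes at most one $t$.

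Some combination of elements of $S_x$, of norm $d^{O(1)}$, is not multiple along any of the components of $\dv f_0$ through $x$. Apply the remark to this combination and to $f_0$ raised to degree $d_2$, and then raise the degree to $d_1$. We obtain $f_1\in\Gamma_{d_1}$ of exponentially small norm, lying in $\m_x^2$, with no multiple component through $x$.

Let $E_x$ be the image of $B_{d_1}$ modulo $\m_x^2$. By the Cauchy--Schwarz inequality, at least $(\#B_{d_1})^2/\#E_x$ pairs $(f,f')\in B_{d_1}\times B_{d_1}$ satisfy $f-f'\in\m_x^2$. Replace $f$ by $f+tf_1$. By the remark, there is a $t\in\{1,\dots,d^2\}$ for which $x$ is isolated in $\Sigma(f+tf_1-f')$ for at least half of these pairs. By \eqref{ball} the new pairs lie in a set of at most $2(\#B_{d_1})^2$ elements, independent of $x$. By \eqref{few} each of them arises for $d^{O(1)}$ points $x$. Summing over the points in Case 2, we get
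\[
\sum_x1/\#E_x\leq d^{O(1)}.
\]

Put $N=\lfloor e^{\varepsilon_0\delta d/2}\rfloor$. After raising the degree to $d$, the elements of $NE_x$ are values of sections of norm at most $e^{-\varepsilon_0\delta d/2}$. The set $E_x$ generates $\Oc_{\X,x}/\m_x^2$, but $NE_x$ is not the whole group because $x$ is not flexible. By Lemmas \ref{sum} and \ref{equi}, the proportion of sections singular at $x$ is at most $6/(N\#E_x)$. So Case 2 contributes at most $d^{O(1)}/N$.

\smallskip
\emph{Case 3: there is a horizontal prime divisor $C\ni x$ with $\dv f\geq2C$ for all nonzero $f\in S_x$.}
Let $m\geq2$ be the multiplicity of $C$ in $\dv f_0$. Then $m\,h(C)\leq d\,\Li^2$. Also $C\neq\dv\sigma$ for reasons of degree, so $\log p\leq d\,h(C)$ by \eqref{height}. Hence $m=O(1)$. Let $[C]$ be the class of $C$ in Lemma \ref{classes}, and let $\I_C$ be the ideal sheaf of $C$. The hypothesis of this case implies that
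\begin{equation}\label{cong}
\text{elements of $B_{d_2}(1/2)$ congruent modulo $\m_x^2$ are congruent modulo $\I_C^2$.}
\end{equation}

For each $C'\in[C]$ other than $C$, take $\varphi$ as in Lemma \ref{classes}. The section $\varphi^{m-1}f_0$ has bounded norm and order exactly $1$ along $C$. Its class modulo $\I_C^2$ determines the polar part of $\varphi$ along $C$ up to $m-1$ choices. Two functions $\varphi$ with the same polar part differ by an element of $\Oc_F$, which is bounded by Lemma \ref{classes}(2). So each class modulo $\I_C^2$ comes from $O(1)$ curves $C'$. In addition, some $D_1\cdots D_{m-1}f_0$ has order exactly $1$ along $C$.

Raise all these sections to degree $d_3$, and let $A$ be their image in $(\I_C+\m_x^2)/\m_x^2$. This is an $\F_p$-space of dimension at most $1$. By \eqref{cong}, $A$ contains a nonzero element and $\#A\gg\#[C]$. Let $A'$ be the set of values of $B_{\lfloor\delta d/2\rfloor}(1/2)$ at $x$, and let $w\in A'$ be nonzero. By \eqref{inj}, $\log\#A'\gg d^2$.

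Let $E$ be the set of classes modulo $\I_C^2$ of the sections of degree $d_2$ and norm at most $e^{-\varepsilon_0\delta d/4}$ that vanish on $C$. It lies in a torsion-free group, and its image modulo $\m_x^2$ contains a dilate of $wA+A'A$. By \eqref{cong}, the sumset $dE$ injects into a group of order $p$. So $\#E\leq3p/d$ by Lemma \ref{sum}. Now \eqref{sumprod} gives $\#E\geq\#[C]\,e^{\eta d^2}$ for a constant $\eta>0$.

Fix $C$. Let $\Theta_x$ consist of representatives of $E$, raised to degree $d$. Let $Y(\sigma')=C\cap\dv\sigma'$ when this set is finite, and $Y(\sigma')=\emptyset$ otherwise. Lemma \ref{move} bounds the proportion of the corresponding $\sigma$ by $d^{O(1)}e^{-\eta d^2}/\#[C]$. The sum over all $C$ is at most $\exp(O(d\log d)-\eta d^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{surf}}

Two large singular points would use up almost all of the bound \eqref{total}. The following lemma shows that a part of it is needed elsewhere.

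\begin{lem}\label{ramif}
Let $\beta=\Li^2/300$ and $0<\alpha<\beta$. The sections $\sigma$ such that $\Sigma(\sigma)$ has no point with $\alpha d^2<\log p\leq\beta d^2$ have upper density at most $1/\log(\beta/\alpha)$.
\end{lem}

\begin{proof}
Put $k'=\lfloor d/5\rfloor$. Let $Y$ be the set of $x\in\X(\F_p)$, with $p$ in the given range, at which $B_{k'}$ takes every value.

Consider the primes of the range with $P<p\leq2P$, and let $k$ be least with $\#B_k(1/2)\geq P^{3/4}$. Then $k\leq d/12$ by \eqref{HS}. If $k(x)>k$, then $B_{2k}$ takes $\gg p$ values at $x$ by \eqref{inj} and \eqref{sumprod}. Raising the degree and applying Lemma \ref{sum}, we get $x\in Y$. The points with $k(x)\leq k$ are zeros of $P^{3/4+o(1)}$ sections, each with $O(d)$ zeros in each of these fibers. So there are at most $P^{7/4+o(1)}$ of them. By Weil's bound and the prime ideal theorem for $F$, it follows that
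\[
\sum_{x\in Y}\#\kappa(x)^{-2}=\log(\beta/\alpha)+o(1).
\]

Let $x\neq y$ be points of $Y$. By Lemma \ref{sat}, some $g\in B_{k'}(3)$ vanishes at $x$ but not at $y$. The sections in $g^2B_{2k'}(7)$ then lie in $\m_x^2$ and take every value modulo $\m_y^2$. Raising the degree to $d$ and exchanging $x$ and $y$, we find that sections of exponentially small norm take every pair of values modulo $J_x$ and $J_y$. By Lemma \ref{equi}, the events $x\in\Sigma(\sigma)$ have probability $(1+o(1))\#\kappa(x)^{-2}$, and they are pairwise independent up to a uniform factor $1+o(1)$. Chebyshev's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surf}]
The first assertion follows from Proposition \ref{range} and Theorem \ref{wang}. For the second, it suffices to show that the tame sections with two large singular points have density zero.

Fix $0<\alpha<\beta$. By Proposition \ref{range}, we may assume that both points satisfy $\log p>(\Li^2/4-\alpha/8)d^2$. Together they contribute more than $(\Li^2-\alpha/2)d^2$ to \eqref{total}. Every other point of $\Sigma(\sigma)$ therefore has $\log p\leq\alpha d^2$. By Lemma \ref{ramif}, such sections have upper density at most $1/\log(\beta/\alpha)$. Letting $\alpha\to0$ proves the theorem.
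\end{proof}

\end{document}
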